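# Limits on domain growth in two-dimensional phase separation with shear

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coarsening of a two-dimensional binary mixture in uniform shear, at zero temperature and without hydrodynamics, is studied by means of exact inequalities. For sharp interfaces we prove, with no scaling assumption, that the domain size along the flow obeys $\int^\infty dt/R_x=\infty$, so that its growth exponent is at most 1. If the pattern has a single length along the flow, the thickness $R_y$ cannot diverge: its lower limit is at most of order $\gamma^{-1/3}$, where $\gamma$ is the shear rate. The renormalization group laws $R_x\sim t^{4/3}$, $R_y\sim t^{1/3}$ are therefore impossible in two dimensions. A separate argument excludes these laws for the Cahn–Hilliard equation with diffuse interfaces.

---

When a binary mixture demixes in a shear flow, its domains are drawn out into long stripes almost parallel to the streamlines [1]. Their growth is described by two lengths, $R_x\sim t^{\alpha_x}$ along the flow and $R_y\sim t^{\alpha_y}$ across it. The exponents are hard to measure, because $R_x$ soon reaches the size of a simulation box.

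Anisotropic power laws were obtained in the large-$N$ limit [2], which has no interfaces. For a scalar order parameter, Corberi, Gonnella and Lamura [3] inferred $\alpha_x=4/3$ and $\alpha_y=1/3$ from a renormalization group (RG) argument, in any dimension $d$. Phenomenological rate equations give the same values [4]. Berthier [5] instead proposed $\alpha_x=1$ and $\alpha_y=0$ in $d=2$, on the basis of simulations and of a heuristic balance between stretching and retraction. An approximate theory of the nonconserved case also singles out $d=2$ [6]. Rigorous work includes the Kohn–Otto bound without flow [7], and convergence to a banded state on a fixed torus under strong shear [8]. To our knowledge neither pair of exponents has been proved or excluded.

In this letter we show that the RG laws fail in $d=2$. Our main result, for sharp interfaces, is that $\alpha_x\le1$, and that scaling with one length along the flow excludes $\alpha_y>0$. The reason is that a curve aligned with the flow is nearly flat, and so cannot sustain a chemical potential. We turn this into a bound on diffusive transport which is *linear* in the dissipation, whereas the estimate of [7] involves its square root.

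At zero temperature the concentration difference $\varphi$ obeys
$$\partial_t\varphi+\gamma y\,\partial_x\varphi=\nabla^2\mu ,\tag{1}$$
$$\mu=W'(\varphi)-\nabla^2\varphi,\qquad W=\tfrac14(1-\varphi^2)^2 ,\tag{2}$$
with $\gamma>0$. For domains much wider than the interfaces, the standard description is the sharp-interface (Mullins–Sekerka) model [9], which we consider first. The field $\varphi$ in (1) is replaced by $\chi=\pm1$. In suitable time units, (2) is replaced by
$$\nabla^2\mu=0\ \text{ off }\Sigma,\qquad \mu=\kappa\ \text{ on }\Sigma .\tag{3}$$
Here $\Sigma$ is the interface and $\kappa$ is its curvature, positive where the $+$ phase is convex.

We work in the whole plane, with an ensemble of solutions whose law at each time is translation invariant. Brackets denote ensemble averages, or mean densities in the case of measures. For almost every $t$, we require $\Sigma$ to be a locally finite union of disjoint embedded $C^2$ curves without ends, and $\mu$ to be continuous and to satisfy (3). Equation (1) holds in the sense of distributions, and $\chi$ is continuous in time in $L^1_{\rm loc}$. Domains may break, merge and vanish.

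The sizes of the domains are measured by interface densities,
$$\frac1{R_x}=\langle|\partial_x\chi|\rangle,\qquad \frac1{R_y}=E=\langle|\nabla\chi|\rangle<\infty .\tag{4}$$
Thus $2R_x$ is the mean distance between interfaces along a streamline, and $R_x\ge R_y$. For elongated domains $2R_y$ is the mean thickness. If $\vartheta$ is the angle between $\Sigma$ and the flow, $|\partial_x\chi|$ is $2|\sin\vartheta|$ times arclength.

Let $D=\langle|\nabla\mu|^2\rangle$. A smooth evolution has $dE/dt=-D+\gamma\langle\sin\vartheta\cos\vartheta\,|\nabla\chi|\rangle$. We require that singular events create no energy, so that for $t<t'$
$$E(t')+\int_t^{t'}D\,ds\le E(t)+\gamma\int_t^{t'}\frac{ds}{R_x}.\tag{5}$$

Finally, let $G(a,t)=\langle\chi(x,y,t)\chi(x+a,y,t)\rangle$. We assume that there is no long-range order at finite times:
$$\lim_{a\to\infty}G(a,t)=m^2,\qquad m=\langle\chi\rangle,\quad |m|<1 .\tag{6}$$
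The correlation length along the flow, $\xi(t)$, is the smallest $a>0$ with $1-G=(1-m^2)/2$.

**Theorem 1.** *For every such ensemble and every $t$,*
$$\int_t^\infty\frac{ds}{R_x(s)}=\infty .\tag{7}$$
*Moreover, with $C_m$ depending only on $m$,*
$$\liminf_{t\to\infty}R_y(t)\le C_m\,\gamma^{-1/3}\,\limsup_{t\to\infty}\frac{\xi(t)}{R_x(t)} .\tag{8}$$

Equation (7) gives $\alpha_x\le1$, with or without log-periodic modulations. In (8), $1/R_x$ is the initial slope of $1-G$. The ratio $\xi/R_x$ is therefore constant when $G$ depends only on $a/\xi(t)$, and then $R_y$ cannot diverge.

Both statements follow from one inequality [10]. For all $a,\ell,\tau>0$,
$$1-G(a,t)\le C\Big(\ell+\frac a{\gamma\tau}\Big)\big[E(t)+E(t+\tau)\big]+C\big(\gamma\ell+\ell^{-2}\big)\int_t^{t+\tau}\frac{ds}{R_x}.\tag{9}$$
Throughout the proof of Theorem 1, $C$ and $c$ denote universal positive constants.

Suppose that the integral in (7) is finite. By (5), $E$ is bounded at late times by some $E_*$. In (9) let $\tau\to\infty$, then $a\to\infty$, then $t\to\infty$. This leaves $1-m^2\le C\ell E_*$ for every $\ell>0$, which is false. Hence (7) holds.

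For (8) we may assume $\liminf R_y>0$. Let $\underline R_x(t)$ and $\underline R_y(t)$ be the infima of the two lengths over $[t,\infty)$. In (9) take $a=\xi(t)$, $\ell=\gamma^{-1/3}$ and $\tau=c(1-m^2)\gamma^{-2/3}\underline R_x$. For small $c$ the last term is at most $(1-m^2)/4$, and we obtain
$$\underline R_y(t)\le C_m\gamma^{-1/3}\big[1+\xi(t)/\underline R_x(t)\big].$$
There are arbitrarily late times with $R_x\le2\underline R_x$. Also $\xi\ge(1-m^2)R_x/2$, because $1-G\le a/R_x$. This gives (8).

To derive (9) we follow a coarse-grained field along the flow. Let $\rho\ge0$ be smooth and even, supported in $[-1,1]$, with unit integral. Put $K(x,y)=(\rho*\rho)(x)\rho(y)$, and let $w$ be the convolution of $\chi$ with $\ell^{-2}K(\cdot/\ell)$. Fix a smooth function $\Theta$ with $\Theta(w)=\pm1$ for $\pm w\ge1/2$. We shall prove that, for almost every $t$,
$$\big\langle|(\partial_t+\gamma y\partial_x)\Theta(w)|\big\rangle\le C\Big[\ell D+\frac{\gamma\ell+\ell^{-2}}{R_x}\Big].\tag{10}$$

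Assume this for the moment. Since $\chi=\Theta(\chi)$, we have $\langle|\chi-\Theta(w)|\rangle\le C\langle|\chi-w|\rangle\le C\ell E$. Integrating (10) along a streamline and using (5) gives
$$\langle|\chi(x+\gamma\tau y,y,t+\tau)-\chi(x,y,t)|\rangle\le C\ell\,[E(t)+E(t+\tau)]+C(\gamma\ell+\ell^{-2})\int_t^{t+\tau}\frac{ds}{R_x}.\tag{11}$$
Set $h=-a/\gamma\tau$. In a time $\tau$, the points $z$ and $z+(a,h)$ are carried onto one vertical line, a distance $|h|$ apart. Over a vertical distance $|h|$ the mean absolute change of $\chi$ is at most $|h|E$. Apply this to the two image points at time $t+\tau$, and to $z+(a,h)$ and $z+(a,0)$ at time $t$. Apply (11) to the two trajectories. Since $1-G(a,t)=\langle|\chi(z)-\chi(z+(a,0))|\rangle$, the triangle inequality gives (9).

It remains to prove (10). Measuring lengths, times and $\mu$ in units of $\ell$, $\ell^3$ and $1/\ell$ preserves (1) and (3) and replaces $\gamma$ by $\gamma\ell^3$. We may therefore take $\ell=1$. By (1),
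$$(\partial_t+\gamma y\partial_x)w=\nabla^2(\mu*K)+\gamma\,\partial_x\chi*(yK).$$
The mean absolute value of the last term is at most $\gamma/R_x$. Introduce the measure $b=|\partial_x\chi|+|\nabla\mu|^2$, for which $\langle b\rangle=1/R_x+D$. It suffices to show that
$$\langle|\Theta'(w)\nabla^2(\mu*K)|\rangle\le C\langle b\rangle .\tag{12}$$

We first examine $\mu$ near an interface, in a fixed configuration. Let $Q$ be the square of half-side 20 centered at $z=(x_0,y_0)$. Put $\beta=\beta(z)=b(Q)$, and let $\mu_Q$ be the mean of $\mu$ over $Q$. If an arc $A\subset Q$ is a graph of slope at most 1 over some straight line, the trace and Poincaré inequalities give
$$\int_A|\mu-\mu_Q|^2\,ds\le C\beta .\tag{13}$$
Define the horizontally smoothed potential and the horizontally thickened interface,
$$\bar\mu(x,y)=\int\rho(x-x')\mu(x',y)\,dx',\qquad S=\Sigma+[-1,1]\times\{0\}.$$
The function $\bar\mu$ is continuous, and it is harmonic outside the closed set $S$. By (13), $|\bar\mu-\mu_Q|\le C\beta^{1/2}$ within distance 10 of $z$.

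**Lemma.** *There are universal constants $c_0,C_0>0$ such that, if $\beta(z)\le c_0$:*

*(a) $z\in S$ and $|\bar\mu(z)|\le1$ imply $|\bar\mu(z)|\le C_0\beta(z)$;*

*(b) $|w(z)|<1/2$ implies $|\bar\mu|\le1$ within distance 10 of $z$.*

To prove (a), note that $|\mu_Q|\le2$ if $c_0$ is small. Choose a point of $\Sigma$ on the segment $|x-x_0|\le1$, $y=y_0$. Follow $\Sigma$ from it for an arclength 4 in each direction, going round repeatedly if the curve is short and closed.

On a piece of length at most $1/10$ with total turning $\int|\kappa|\,ds\le\pi/4$, Eqs. (3) and (13) give
$$\int|\kappa|\,ds\le \tfrac15+C\beta^{1/2}<\frac\pi4 .$$
By continuity, no piece of length $1/10$ turns by as much as $\pi/4$. Each such piece is thus a graph, on which $\int\kappa^2ds\le C$ and $\int|\sin\vartheta|\,ds\le\beta$. The first bound makes $\vartheta$ uniformly Hölder continuous with exponent $1/2$. The second then forces $|\sin\vartheta|\le C\beta^{1/3}$.

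For small $c_0$ the whole path is consequently a graph $y=h(x)$ with $|h'|\le1$, and it covers $|x-x_0|\le1$. On it, $|h-y_0|\le\int|\sin\vartheta|\,ds\le\beta$. Since $\kappa=\pm\,d(\sin\vartheta)/dx$,
$$\Big|\int\rho(x-x_0)\,\mu(x,h(x))\,dx\Big|=\Big|\int\rho'(x-x_0)\sin\vartheta\,dx\Big|\le C\beta .$$
Replacing $h(x)$ by $y_0$ costs at most $C$ times the integral of $|\partial_y\mu|$ over a rectangle of area $4\beta$. By the Cauchy–Schwarz inequality this is again at most $C\beta$. This proves (a).

For (b), consider the rectangle $|x-x_0|\le2$, $|y-y_0|\le1$. Since $|w(z)|<1/2$, each phase occupies an area at least $c$ in it. The heights at which $\Sigma$ meets the rectangle form a set of measure at most $\int|\sin\vartheta|\,ds\le\beta$. Let $A_\pm$ be the set of heights whose horizontal section lies entirely in the phase $\pm$. For small $c_0$, both sets have measure bounded below.

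Let $Z(y)$ be the compactly supported primitive of $1_{A_+}/|A_+|-1_{A_-}/|A_-|$, and put $\zeta=\rho(x-x_0)Z(y)$. Then $|\zeta|+|\nabla\zeta|\le C$ and $\int\chi\,\partial_y\zeta=2$. The divergence theorem, (3), and an integration by parts along $\Sigma$ give
$$\Big|\int\chi\,\partial_y(\zeta\mu)\Big|=2\Big|\int_\Sigma\sin\vartheta\,\frac{d\zeta}{ds}\,ds\Big|\le C\beta .$$
By the Poincaré inequality, the integral on the left equals $2\mu_Q+O(\beta^{1/2})$. Hence $|\mu_Q|\le C\beta^{1/2}$, which proves (b).

The lemma controls the potential on the interfaces. A current could still reach them from distant curved regions, and we now bound its total amount. Put $k(z)=\exp(-\sqrt{1+|z|^2})$ and $\varepsilon=C_1\,k*b$. Choose $C_1$ so large that $\varepsilon\ge(C_0+1/c_0)\beta$ everywhere. Then $|\nabla^2\varepsilon|\le C\varepsilon$ and $\langle\varepsilon\rangle\le C\langle b\rangle$. Let $F(u)=|u|-u^2/2$ for $|u|\le1$ and $F(u)=1/2$ otherwise, and define
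$$f=\max\{F(\bar\mu)-\varepsilon,\,0\}.$$
We claim that, in the sense of distributions on the whole plane,
$$\nabla^2f\ge-|\nabla\bar\mu|^2-C\varepsilon .\tag{14}$$

If $b\equiv0$ then $f$ is constant, so we may assume $\varepsilon>0$. The inequality is local, and there are three cases.

* Outside $S$, $\bar\mu$ is harmonic. Since $F(u)+u^2/2$ is convex, $\nabla^2F(\bar\mu)\ge-|\nabla\bar\mu|^2$. Thus both $F(\bar\mu)-\varepsilon$ and $0$ satisfy (14). So does their maximum, by Kato's inequality [11].
* On the open set $|\bar\mu|>1$, $F(\bar\mu)$ is constant and the same reasoning applies.
* At a point of $S$ with $|\bar\mu|\le1$, we have $F(\bar\mu)<\varepsilon$. This follows from part (a) if $\beta\le c_0$, and from $\varepsilon>1$ otherwise. Hence $f$ vanishes near that point.

This proves (14). Because $f$ is bounded and statistically homogeneous, $\nabla^2f$ has zero mean. Its positive part is therefore balanced by its negative part, and
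$$\langle|\nabla^2f|\rangle\le2\langle|\nabla\bar\mu|^2+C\varepsilon\rangle\le C\langle b\rangle .\tag{15}$$

Now let $z$ be a point with $\Theta'(w(z))\ne0$, and let $B_r$ be the disc of radius $r$ about it. If $\beta(z)>c_0$, then directly $|\nabla^2(\mu*K)(z)|\le C\beta^{1/2}\le C\beta$.

If $\beta(z)\le c_0$, part (b) applies. The rectangle used in its proof meets $\Sigma$, so $S\cap B_4$ contains a horizontal segment of length 2. By the third case above, $f=0$ on this segment. On $B_8$ write $f=H+V$, where $H\ge0$ is the harmonic extension of the boundary values and $V$ is the Green potential of $\nabla^2f$. The Green function has only a logarithmic singularity. Hence the $L^1$ norms of $V$, on the disc and on the segment, are at most $C\int_{B_8}|\nabla^2f|$. On the segment $H=-V$, so Harnack's inequality gives the same bound for $\sup_{B_4}H$. Therefore
$$\int_{B_4}f\le C\int_{B_8}|\nabla^2f| .$$
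Now $\mu*K$ is the convolution of $\bar\mu$ with $\rho(x)\rho(y)$, and $|\bar\mu|\le2F(\bar\mu)\le2(f+\varepsilon)$ on $B_4$. In both cases we obtain
$$|\Theta'(w)\nabla^2(\mu*K)|(z)\le C\Big[\beta(z)+\int_{B_8}\big(\varepsilon+|\nabla^2f|\big)\Big].$$
Averaging and using (15) gives (12). Theorem 1 is proved [12].

We now return to the diffuse equations (1) and (2), for which the RG laws were proposed. With $e=W+|\nabla\varphi|^2/2$, define
$$\frac1{R_x}=\langle|\partial_x\varphi|\,e^{1/2}\rangle,\qquad\frac1{R_y}=E=\langle e\rangle .\tag{16}$$
For well-formed interfaces these agree with (4) up to a constant factor [13].

**Theorem 2.** *Let $\varphi$ be a smooth, statistically homogeneous solution of (1) and (2) in the plane. Assume that $\varphi$ and its derivatives have moments bounded on finite time intervals, that $m=\langle\varphi\rangle$ satisfies $|m|<1$, and that the initial covariance vanishes at large distances. Then there is no $c>0$ such that $R_x\ge ct^{4/3}$ and $R_y\ge ct^{1/3}$ for all large $t$.*

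Suppose that both bounds hold. Constants may now depend on $\gamma$ and on the solution. We shall show that the rescaled pattern is merely advected, and derive a contradiction.

The energy balance reads $dE/dt=-D-\gamma\langle\varphi_x\varphi_y\rangle\le-D+\sqrt2\gamma/R_x$. Differentiating (2) in $x$, multiplying by $\varphi_x$ and using $W''\ge-1$ gives $\langle\varphi_{xx}^2\rangle\le D/2+3\langle\varphi_x^2\rangle/2$. Also $\langle\varphi_x^2\rangle\le\sqrt2/R_x$. Hence, for large $t$,
$$\int_t^\infty\big(D+\langle\varphi_{xx}^2\rangle\big)\,dt'\le Ct^{-1/3},\qquad\int_0^tD^{1/2}dt'\le Ct^{1/3}.\tag{17}$$
The second bound follows from the first by the Cauchy–Schwarz inequality on dyadic intervals.

Make the change of scale of [3]: $x=\gamma\lambda^4X$, $y=\lambda Y$, $t=\lambda^3s$. Write $\varphi_\lambda$ for the field in the new variables, and put $(J'_\lambda,J_\lambda)=\lambda^2(\mu_x,\mu_y)$. Then
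$$(\partial_s+Y\partial_X)\varphi_\lambda=\partial_YJ_\lambda+(\gamma\lambda^3)^{-1}\partial_XJ'_\lambda .\tag{18}$$
By (17), the currents are bounded in mean square on compact subsets of $s>0$.

Following [14], let $\Phi(\varphi)=\int_0^\varphi\sqrt{2W}$. The assumed growth laws give
$$\langle|\partial_X\Phi(\varphi_\lambda)|\rangle\le Cs^{-4/3},\qquad\langle|\partial_Y\Phi(\varphi_\lambda)|\rangle\le Cs^{-1/3}.\tag{19}$$
Moreover $|\varphi-\Phi(\varphi)/\Phi(1)|\le C(W^{1/2}+W^{3/4})$. The mollification of $\varphi_\lambda$ in $(X,Y)$ at scale $\delta$ is thus within $C(\delta+\lambda^{-1/2})$ of $\varphi_\lambda$ in the mean, locally in $L^1$. By (18), its space and time derivatives are locally bounded in the mean. The laws of $\varphi_\lambda$ are therefore tight in $L^1_{\rm loc}$ along any sequence $\lambda\to\infty$.

By Skorokhod's representation theorem, we may take a subsequence for which $\varphi_\lambda\to\chi=\pm1$ almost surely in $L^1_{\rm loc}$. Passing to a further subsequence, this convergence holds on almost every vertical line, and $J_\lambda$ converges weakly in mean square to some $J$. For almost every $s$, the field $\chi$ is homogeneous and its derivatives obey the bounds (19). Furthermore,
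$$(\partial_s+Y\partial_X)\chi=\partial_YJ .\tag{20}$$
On almost every vertical line, the jumps of $\chi$ are locally finite in number.

First, $J$ is constant between jumps. For a test function $\zeta(Y)$, put $p=\int\zeta\,(\chi-1)\,dY$ and $q=\int Y\zeta\,(\chi-1)\,dY$. By (19) and (20), both have locally bounded variation in $(X,s)$, and
$$\partial_sp+\partial_Xq=-\int\zeta'J\,dY .$$
The absolutely continuous part of the gradient of a function of bounded variation vanishes almost everywhere on each level set [15]. Where $\chi=1$ on the support of $\zeta$, we have $p=q=0$, and hence $\int\zeta'J\,dY=0$ almost everywhere on that set. The other phase is treated in the same way. A countable dense family of test functions gives the assertion.

Next, the rescaled potential vanishes at the jumps. Fix a line on which $\varphi_\lambda\to\chi$, a window $|Y|<N$, and a jump $Y_1$ inside it. Write $u(y)$ for the restriction of $\varphi$ to the line, $r=\varphi_{xx}$, and $\mu_1$ for the value of $\mu$ at $y=\lambda Y_1$. We claim that $\lambda\mu_1\to0$ along any subsequence for which, on the window,
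$$\int e\,dy+\lambda^3\int(\mu_y^2+r^2)\,dy\le M .\tag{21}$$

Choose $\delta$ so small that the interval $|Y-Y_1|\le\delta$ lies in the window and contains no other jump. On this interval $|\mu-\mu_1|\le(M\delta)^{1/2}/\lambda$. Also $|u|\le C_M$, because the variation of $\Phi(u)$ is at most $M$. By (2), $P=W(u)-u'^2/2$ satisfies $P'=(\mu+r)u'$. Integrate this between points $y_-$ and $y_+$ of the interval, on opposite sides of the jump, and integrate $(\mu-\mu_1)u'$ by parts. The result is
$$|\mu_1|\,|u(y_+)-u(y_-)|\le|P(y_+)|+|P(y_-)|+C_M\big(\delta^{1/2}\lambda^{-1}+\lambda^{-3/2}\big).\tag{22}$$

To choose $y_\pm$, divide each side into cells of length $\lambda^{1/2}$ in the variable $y$. In the following $O(\cdot)$ terms, $M$ and $\delta$ are fixed. At least half of the cells have energy $O(\lambda^{-1/2})$. All but a vanishing fraction contain a point where $|u-\chi|<0.1$. On each side pick a cell with both properties. There $|u-\chi|<0.2$ throughout, since $\Phi(u)$ varies little.

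Each chosen cell contains a point where $|P|\le e=O(\lambda^{-1})$. Hence (22) gives $\mu=O(\lambda^{-1})$ on the interval. On either cell, $v=u-\chi$ satisfies $-v''+W'(u)=\mu+r$ and $vW'(u)\ge v^2$. Multiply this equation by $\eta^2v$, where $\eta$ is a cutoff for the cell, equal to 1 on its middle half. This gives
$$\int\eta^2(v'^2+v^2)\,dy\le C\int_{\rm cell}\big(\eta'^2v^2+\mu^2+r^2\big)\,dy=O(\lambda^{-3/2}).$$
Each cell thus contains a point where $|P|=O(\lambda^{-2})$. With these points, (22) yields $\limsup\lambda|\mu_1|\le C_M\delta^{1/2}$. Letting $\delta\to0$ proves the claim.

Let $Y_1<Y_2$ be the $j$th and $(j+1)$th jumps of $\chi$ in the window, on the lines where these exist. The integral $\int_{Y_1}^{Y_2}J_\lambda\,dY$ is $\lambda$ times the difference of $\mu$ between them. Measure sets of lines by probability times $dX\,ds$, on a compact subset of $s>0$. By (17), the bound on $E$ and Markov's inequality, (21) fails on a set of measure $O(1/M)$. The integral therefore tends to zero in measure. It is bounded in mean square, so it tends to zero in the mean. The limits $Y_1,Y_2$ do not depend on $\lambda$, and weak convergence gives $\int_{Y_1}^{Y_2}J\,dY=0$.

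Thus $J=0$ between consecutive jumps. By homogeneity, almost every line has either no jumps or infinitely many in both directions. In either case $\partial_YJ=0$, and (20) is pure advection.

Pure advection conserves $\langle|\partial_X\chi|\rangle$. By (19) this quantity tends to zero as $s\to\infty$, so it vanishes. Then $\chi$ does not depend on $s$, and the second bound in (19) shows that $\partial_Y\chi=0$ as well. Each realization of $\chi$ is therefore identically $+1$ or identically $-1$.

This is incompatible with conservation of the order parameter. Take a smooth bump $\zeta\ge0$ of unit mass and width $N$, and put
$$U(s)=\int\zeta(X-sY,Y)\,\varphi_\lambda\,dX\,dY .$$
By (18) and the second bound in (17), $\langle|U(s)-U(0)|\rangle\le C/N$ for $s\le2$. As $\lambda\to\infty$, $U(0)\to m$ in mean square, while the average of $U$ over $1\le s\le2$ tends to $\pm1$. Hence $1-|m|\le C/N$ for every $N$. This contradiction proves Theorem 2.

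To conclude, the laws $R_x\sim t^{4/3}$, $R_y\sim t^{1/3}$ cannot describe the late stage of sheared phase separation in two dimensions. For sharp interfaces $\alpha_x\le1$, and a diverging thickness requires two different lengths along the flow. If the relation $\alpha_x=\alpha_y+1$ of [3] is kept, with $\alpha_y\ge0$, the only possibility is $\alpha_x=1$, $\alpha_y=0$, as observed in [5].

These results are upper bounds, and we have not shown that they are attained. They concern solutions with the stated regularity, whose existence for general initial data is not proved here. For diffuse interfaces we have excluded the RG laws, but the full bound $\alpha_x\le1$ remains open. The argument does not extend to $d=3$, where a cylinder parallel to the flow is curved although $\partial_x\chi=0$. Whether the RG exponents hold there, and how noise and hydrodynamics change the two-dimensional picture, are natural questions for further work.

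---

[1] A. Onuki, J. Phys.: Condens. Matter **9**, 6119 (1997).

[2] F. Corberi, G. Gonnella, and A. Lamura, Phys. Rev. Lett. **81**, 3852 (1998); N. P. Rapapa and A. J. Bray, Phys. Rev. Lett. **83**, 3856 (1999).

[3] F. Corberi, G. Gonnella, and A. Lamura, Phys. Rev. Lett. **83**, 4057 (1999), cond-mat/9904423.

[4] G. Gonnella and A. Lamura, arXiv:2112.05981. That work also measures domain sizes through interface densities.

[5] L. Berthier, Phys. Rev. E **63**, 051503 (2001).

[6] A. J. Bray and A. Cavagna, cond-mat/0001299; A. Cavagna, A. J. Bray, and R. D. M. Travasso, cond-mat/0007449.

[7] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002). The use of $\int D^{1/2}dt$ in the last step of Theorem 2 follows their idea.

[8] Y. Feng, Y. Feng, A. L. Mazzucato, and X. Xu, arXiv:2509.15773.

[9] R. L. Pego, Proc. R. Soc. London A **422**, 261 (1989).

[10] Inequality (9) does not use (6). After a uniform random translation, it also applies to a finite box with sheared periodic boundary conditions. The constants do not depend on the box.

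[11] T. Kato, Israel J. Math. **13**, 135 (1972). We use it in the form: if two continuous functions satisfy $\nabla^2g\ge-q$ with $q$ continuous, so does their maximum.

[12] Two devices used in the lemma are standard without shear. For control of curvature by traces of $\mu$, see R. Schätzle, J. Differential Geom. **58**, 371 (2001), and V. Julin, M. Morini, M. Ponsiglione, and E. Spadaro, arXiv:2112.13936. For fixing the mean of $\mu$ by a test deformation, see X. Chen, J. Differential Geom. **44**, 262 (1996).

[13] The simulations of [3] use the moment lengths $(\langle\varphi^2\rangle/\langle\varphi_x^2\rangle)^{1/2}$ and $(\langle\varphi^2\rangle/\langle\varphi_y^2\rangle)^{1/2}$. Suppose that these grow as $t^{4/3}$ and $t^{1/3}$, and that $\langle W\rangle\le C\langle|\nabla\varphi|^2\rangle$, as for well-formed domains. Then $E\le Ct^{-2/3}$ and $\langle|\varphi_x|e^{1/2}\rangle\le Ct^{-5/3}$, so Theorem 2 excludes this case too.

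[14] L. Modica, Arch. Ration. Mech. Anal. **98**, 123 (1987).

[15] L. Ambrosio, N. Fusco, and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems* (Oxford University Press, 2000), Chap. 3.
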